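\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Exceptional Parameters for Slices]{Exceptional Parameters for Slices: A Short Proof without the Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

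\begin{abstract} Let $\pi_{\lambda} \colon \Omega \to \R$ be generalized projections on a compact metric space, and let $B \subset \Omega$ be a Borel set of dimension $s \in (1,2)$. Orponen proved that positively many fibres of $\pi_{\lambda}$ meet $B$ in dimension at least $s - 1$, unless $\lambda$ lies in a set of dimension at most $2 - s$; both numbers carry an error depending on the order of transversality. We give a short proof of the full theorem. Its analytic content is one integration by parts and Gallagher's inequality, and it uses neither the Fourier transform nor any projection theorem. The proof needs only two derivatives in $\lambda$, and it makes the error linear in the order of transversality.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{generalized projections} of Peres and Schlag \cite{PS} are families of maps $\pi_{\lambda} \colon \Omega \to \R$ on a compact metric space which satisfy a transversality condition: when two points have nearly the same image, a change in $\lambda$ moves the images apart at a definite rate. This paper concerns the size of the fibres of such maps.

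The model is the family $\pi_{\lambda}(x) = x \cdot (\cos \lambda,\sin \lambda)$ in the plane. Let $B \subset \R^{2}$ be a Borel set with $\calH^{s}(B) > 0$, where $1 < s < 2$. Marstrand \cite{Mar} showed in 1954 that, for almost every $\lambda$, the projection $\pi_{\lambda}(B)$ has positive length, and even
\begin{equation}\label{marstrand} \calL^{1}(\{t \in \R : \dim [B \cap \pi_{\lambda}^{-1}\{t\}] \geq s - 1\}) > 0. \end{equation}
Falconer \cite{Fa} refined the first assertion to
\begin{equation}\label{falconer} \dim \{\lambda : \calL^{1}(\pi_{\lambda}(B)) = 0\} \leq 2 - s. \end{equation}
These results were extended to generalized projections by Peres and Schlag \cite{PS} in the case of \eqref{falconer}, and by J\"arvenp\"a\"a, J\"arvenp\"a\"a and Niemel\"a \cite{JJN} in the case of \eqref{marstrand}. Orponen \cite{Or} then proved the common strengthening: \eqref{marstrand} itself fails only on a set of parameters of dimension at most $2 - s$. His result, stated as Theorem \ref{main} below, is the one we reprove.

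The argument in \cite{Or} transfers a measure from $\Omega$ to the plane and splits its Fourier transform into thin cones. It estimates derivatives of arbitrarily high order of the pieces, and it combines a lemma of Peres and Schlag on power series, an extension of their oscillatory integral estimate, and their projection theorem. Mattila's book \cite[Chapter 6]{Mat1} treats the special case of orthogonal projections, in all dimensions. Bushling \cite{Bu} recently extended the general theorem to higher dimensions, following the scheme of \cite{Or}. Greenleaf, Palsson, Pham and Psaromiligkos \cite{GPPP} use Fourier integral operators to slice with smooth maps between Euclidean domains; their lower bound for the slices depends on the dimension of the set of parameters considered.

Our proof rests on a single estimate. Suppose that the order of transversality is zero. Let $\mu$ and $\nu$ be Frostman measures on $\Omega$ and on the parameter interval, with exponents $s$ and $a > 2 - s$. We show that the restriction $\mu_{Q}$ of $\mu$ to any ball $Q$ of radius $r$ satisfies
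\begin{equation}\label{model} \int \|\pi_{\lambda\sharp}\mu_{Q}\|_{2}^{2} \, d\nu \lambda \lesssim r^{s - 1}\mu(Q). \end{equation}
For $Q = \Omega$, this gives absolute continuity. For small $Q$, it controls the sliced measures $\mu_{t}$, because $\|\pi_{\lambda\sharp}\mu_{Q}\|_{2}^{2} = \int \mu_{t}(Q)^{2} \, dt$. Summing over balls and scales therefore bounds the energies of the slices.

The idea of deducing slicing theorems from projection estimates on small balls is due to Mattila \cite{Mat2,Mat3}; see also Harris \cite{Ha}. For orthogonal projections, Mattila obtains \eqref{model} by dilating $Q$ to unit size, and he notes at the end of \cite{Mat3} that this step seems to require special scaling properties of the maps. We prove \eqref{model} directly, without dilations. The sharp power of $r$ comes from replacing $\pi_{\lambda}$ by $\pi_{\lambda} - \pi_{\lambda}(z)$, where $z$ is the centre of $Q$. This leaves the $L^{2}$-norm unchanged, but slows the motion of the projected measure to speed $O(r)$. Its oscillations at scale $\eps$ then vary in $\lambda$ only at scale $\eps/r$, and at that scale one derivative suffices to compare $\nu$ with Lebesgue measure.

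The tools also have precedents. The comparison just mentioned is the inequality behind Gallagher's proof of the large sieve \cite{Ga}. Lemma \ref{cancellation} is a weak and much easier relative of \cite[Lemma 4.6]{PS}. We use it to obtain almost orthogonality of mean-zero functions on thin strips, an idea going back to Roth \cite{Ro}; Fourier-free versions appear in the work of Cohen, Pohoata and Zakharov \cite{CPZ} and, for transversal families of curves, of Orponen, Py\"or\"al\"a and Yi \cite{OPY}. The map $\Psi$ in Lemma \ref{cover} comes from \cite{Or}.

\section{Definitions and Three Standard Facts}

\begin{definition}[The Projections $\pi_{\lambda}$]\label{projections} Let $(\Omega,d)$ be a compact metric space, $J \subset \R$ an open interval, and $\tau \in [0,1)$. Let $\pi_{\lambda} \colon \Omega \to \R$, $\lambda \in J$, be continuous maps such that $\lambda \mapsto \pi_{\lambda}(x)$ is $C^{2}$ for each $x \in \Omega$. Put
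\begin{displaymath} \Delta_{x,y}(\lambda) := \pi_{\lambda}(x) - \pi_{\lambda}(y). \end{displaymath}
We call $(\pi_{\lambda})_{\lambda \in J}$ a \emph{family of order $\tau$} if for each compact interval $I \subset J$ there are constants $c,C > 0$ such that, for $\lambda \in I$ and distinct $x,y \in \Omega$,
\begin{equation}\label{transversality} |\Delta_{x,y}(\lambda)| \leq c\,d(x,y)^{1 + \tau} \quad \Longrightarrow \quad |\Delta_{x,y}'(\lambda)| \geq c\,d(x,y)^{1 + \tau}, \end{equation}
and
\begin{equation}\label{regularity} |\Delta_{x,y}^{(l)}(\lambda)| \leq C\,d(x,y)^{1 - l\tau}, \qquad l = 0,1,2. \end{equation}
\end{definition}

\begin{thm}\label{main} Let $(\pi_{\lambda})_{\lambda \in J}$ be a family of order $\tau$, and let $B \subset \Omega$ be a Borel set with $\dim B = s \in (1,2)$. If $\tau = 0$, assume also that $\calH^{s}(B) > 0$. Then there is a set $E \subset J$ with $\dim E \leq 2 - s + 13\tau$ such that
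\begin{displaymath} \calL^{1}(\{t \in \R : \dim [B \cap \pi_{\lambda}^{-1}\{t\}] \geq s - 1 - 13\tau\}) > 0, \qquad \lambda \in J \setminus E. \end{displaymath}
\end{thm}

\begin{remark} After division by $d(x,y)$, conditions \eqref{transversality} and \eqref{regularity} are the transversality and regularity conditions of \cite[Definition 2.1]{Or}, except that there the derivatives of all orders $l \geq 0$ are controlled. So Theorem \ref{main} contains the main theorem of \cite{Or}, with $\delta(\tau) = 13\tau$. The proof in \cite{Or} gives an error $\delta(\tau)$ of order $\tau^{1/3}$.
\end{remark}

We fix some notation. Dimension means Hausdorff dimension, balls $B(x,r)$ are closed, and measures are finite Borel measures. The restriction of $\mu$ to $A$ is $\mu_{A}$, and the image of $\mu$ under $\pi$ is $\pi_{\sharp}\mu$. A measure $\mu$ is \emph{$\sigma$-Frostman} if it is non-zero, has compact support, and satisfies $\mu(B(x,r)) \leq r^{\sigma}$ for all $x$ and all $r > 0$. Multiplying the metric by a constant only changes $c$ and $C$, so we assume throughout that
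\begin{displaymath} \diam \Omega \leq 1/2. \end{displaymath}
Constants implicit in $\lesssim$ may depend on the family, on the interval $I$, on the exponents, and on measures and auxiliary functions that have been fixed. They never depend on points of $\Omega$ or on the scales $r$ and $\eps$.

For a measure $m$ on $\R$, let
\begin{displaymath} \|m\|_{2} := \sup \left\{ \int g \, dm : g \in C_{c}(\R), \: \|g\|_{L^{2}} \leq 1 \right\}. \end{displaymath}
This is the $L^{2}$-norm of the density of $m$, or $\infty$ if $m$ has no density in $L^{2}$. It is lower semicontinuous under weak convergence. In particular, $\lambda \mapsto \|\pi_{\lambda\sharp}\mu\|_{2}$ is a Borel function for any measure $\mu$ on $\Omega$.

We shall quote only the following three results.

\smallskip

\noindent\textbf{Frostman's lemma} \cite{Ho}. If $A$ is a Borel subset of a complete separable metric space and $\calH^{\sigma}(A) > 0$, then there is a $\sigma$-Frostman measure with support in $A$.

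\smallskip

\noindent\textbf{The energy method} \cite[Theorem 4.27]{MP}. If a non-zero measure $\mu$ on a metric space gives full mass to a set $A$, and $I_{u}(\mu) := \iint d(x,y)^{-u} \, d\mu x \, d\mu y < \infty$, then $\dim A \geq u$.

\smallskip

\noindent\textbf{Disintegration} \cite[Theorem 5.3.1]{AGS}. Let $\mu$ be a measure on $\Omega$, and let $\pi \colon \Omega \to \R$ be continuous with $\pi_{\sharp}\mu \ll \calL^{1}$. Then there are measures $\mu_{t}$, $t \in \R$, with $\spt \mu_{t} \subset \spt \mu \cap \pi^{-1}\{t\}$, such that for each Borel set $A \subset \Omega$,
\begin{equation}\label{slices} t \mapsto \mu_{t}(A) \quad \text{is a density of} \quad \pi_{\sharp}\mu_{A}. \end{equation}
(Multiply the conditional probability measures on the fibres by the density of $\pi_{\sharp}\mu$.) The case $A = \Omega$ shows that $\mu_{t} \neq 0$ for $\pi_{\sharp}\mu$ almost every $t$.

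\section{Preliminary Lemmas}

From now on, $(\pi_{\lambda})_{\lambda \in J}$ is a family of order $\tau$. The first lemma is the integration by parts.

\begin{lemma}\label{cancellation} Let $K$ be a smooth function supported in $[-1,1]$, with $\int K = 0$. Let $g$ be a $C^{1}$ function supported in the interior of a compact interval $I \subset J$, with $|g|,|g'| \lesssim 1$. Then, for $x,y \in \Omega$ and $\eps > 0$,
\begin{displaymath} \left| \int_{I} K\left(\frac{\Delta_{x,y}(\lambda)}{\eps}\right) g(\lambda) \, d\lambda \right| \lesssim \min\left\{1, \frac{\eps^{2}}{d(x,y)^{2(1 + 4\tau)}}\right\}. \end{displaymath}
\end{lemma}

\begin{proof} Write $\Delta := \Delta_{x,y}$ and $h := d(x,y) \leq 1$. The bound $\lesssim 1$ is trivial, and it suffices when $\eps \geq ch^{1 + \tau}/2$. Assume that $\eps < ch^{1 + \tau}/2$, and let
\begin{displaymath} A := \{\lambda \in I : |\Delta(\lambda)| \leq \eps\}. \end{displaymath}
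Cut $I$ into $\lesssim h^{-2\tau}$ intervals of length at most $ch^{2\tau}/(2C)$. If one of these meets $A$, then $|\Delta| \leq ch^{1 + \tau}$ on all of it by \eqref{regularity}, and hence $|\Delta'| \geq ch^{1 + \tau}$ on all of it by \eqref{transversality}. So $\Delta$ is monotone on this interval, and the part of $A$ inside it has length $\lesssim \eps h^{-1 - \tau}$. It follows that
\begin{displaymath} \calL^{1}(A) \lesssim \eps h^{-1 - 3\tau}, \qquad \text{and} \qquad \left| \left(\frac{g}{\Delta'}\right)' \right| = \left| \frac{g'}{\Delta'} - \frac{g\Delta''}{(\Delta')^{2}} \right| \lesssim h^{-1 - 4\tau} \quad \text{on } A. \end{displaymath}
Since $\int K = 0$, we have $K = L'$ with $L$ supported in $[-1,1]$. The function $\eps L(\Delta/\eps)g/\Delta'$, taken to be zero outside $A$, is $C^{1}$ with compact support, so its derivative has integral zero. Therefore
\begin{displaymath} \left| \int_{I} K(\Delta/\eps)\,g \, d\lambda \right| = \eps \left| \int_{A} L(\Delta/\eps) \left(\frac{g}{\Delta'}\right)' d\lambda \right| \lesssim \eps^{2}h^{-2 - 7\tau} \leq \eps^{2}h^{-2(1 + 4\tau)}. \qedhere \end{displaymath}
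\end{proof}

The second lemma is Gallagher's inequality, integrated against a Frostman measure.

\begin{lemma}\label{gallagher} If $\nu$ is an $a$-Frostman measure on $\R$, $f \in C^{1}(\R)$ is real-valued, and $\rho > 0$, then
\begin{displaymath} \int f^{2} \, d\nu \leq \rho^{a - 1} \int_{\R} \left(2f^{2} + (\rho f')^{2}\right) d\lambda. \end{displaymath}
\end{lemma}

\begin{proof} For $v \in [\lambda,\lambda + \rho]$, we have $f(\lambda)^{2} \leq f(v)^{2} + \int_{\lambda}^{\lambda + \rho} 2|ff'|$. Averaging over $v$ and using $2|ff'| \leq \rho^{-1}f^{2} + \rho (f')^{2}$ gives
\begin{displaymath} f(\lambda)^{2} \leq \rho^{-1} \int_{\lambda}^{\lambda + \rho} \left(2f(v)^{2} + (\rho f'(v))^{2}\right) dv. \end{displaymath}
Integrate with respect to $\nu$, and use Fubini's theorem and $\nu([v - \rho,v]) \leq \rho^{a}$.
\end{proof}

The third lemma replaces the dyadic squares of the plane.

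\begin{lemma}\label{cover} For $0 < r \leq 1$, there is a finite collection $\calQ(r)$ of balls of radius $r$ in $\Omega$ with the following properties. Any two points at distance at most $r/2$ lie in a common ball of $\calQ(r)$, and each point lies in $\lesssim r^{-3\tau}$ balls of $\calQ(r)$.
\end{lemma}

\begin{proof} Take the centres to be a maximal $r/2$-separated set; this gives the first property. For the second, fix $\lambda \in J$ and let $\Psi(x) := (\pi_{\lambda}(x),\partial_{\lambda}\pi_{\lambda}(x))$. By \eqref{transversality}, the $\Psi$-images of distinct centres are at distance $\gtrsim r^{1 + \tau}$. By \eqref{regularity}, the images of the centres in $B(x,r)$ lie in a rectangle with sides $2Cr$ and $2Cr^{1 - \tau}$. Hence there are $\lesssim r^{-\tau} \cdot r^{-2\tau}$ such centres.
\end{proof}

\section{The Main Lemma}

We now prove \eqref{model}, allowing for $\tau > 0$.

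\begin{lemma}\label{mainLemma} Let $\tau \leq 1/2$ and $1 < \sigma < 2$, and put $b := \sigma/(1 + 4\tau)$. Let $\mu$ be a $\sigma$-Frostman measure on $\Omega$, and let $\nu$ be an $a$-Frostman measure with support in $J$, where $a > 2 - b$. Then, for every ball $Q = B(z,r)$ with $0 < r \leq 1$,
\begin{displaymath} \int \|\pi_{\lambda\sharp}\mu_{Q}\|_{2}^{2} \, d\nu \lambda \lesssim r^{b - 1 - 2\tau}\mu(Q). \end{displaymath}
\end{lemma}

\begin{proof} Fix a smooth function $\chi$ which equals one on $\spt \nu$ and is supported in the interior of a compact interval $I \subset J$. Functions of $\lambda$ supported in $I$ are extended to $\R$ by zero. Let
\begin{displaymath} p_{\lambda}(x) := \pi_{\lambda}(x) - \pi_{\lambda}(z) \quad \text{and} \quad m_{\lambda} := p_{\lambda\sharp}\mu_{Q}. \end{displaymath}
Then $m_{\lambda}$ is a translate of $\pi_{\lambda\sharp}\mu_{Q}$, so it suffices to estimate $\|m_{\lambda}\|_{2}$. By \eqref{regularity},
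\begin{equation}\label{slow} |\partial_{\lambda}p_{\lambda}(x)| + |\partial_{\lambda}^{2}p_{\lambda}(x)| \lesssim r^{1 - 2\tau}, \qquad x \in Q, \: \lambda \in I. \end{equation}

For a function $\eta$ on $\R$, write $\eta_{\eps}(t) := \eps^{-1}\eta(t/\eps)$. Fix a smooth $\varphi$ supported in $[-1/2,1/2]$ with $\int \varphi = 1$, and let $\psi := \varphi_{1/2} - \varphi$. As $n \to \infty$, the functions
\begin{displaymath} \varphi_{2^{-n}r} \ast m_{\lambda} = \varphi_{r} \ast m_{\lambda} + \sum_{j = 0}^{n - 1} \psi_{2^{-j}r} \ast m_{\lambda} \end{displaymath}
converge weakly to $m_{\lambda}$. Consequently
\begin{equation}\label{telescope} \|m_{\lambda}\|_{2} \leq \|\varphi_{r} \ast m_{\lambda}\|_{2} + \sum_{j = 0}^{\infty} \|\psi_{2^{-j}r} \ast m_{\lambda}\|_{2}. \end{equation}
To treat the terms of the series, fix $0 < \eps \leq r$ and consider
\begin{displaymath} F(\lambda,t) := \chi(\lambda)\,(\psi_{\eps} \ast m_{\lambda})(t). \end{displaymath}
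We estimate $F$ and $\partial_{\lambda}F$ in $L^{2}(\R^{2})$, and then apply Lemma \ref{gallagher}.

\subsection{The Integrals} Let $\eta \in \{\psi,\psi'\}$; both functions are supported in $[-1/2,1/2]$ and have integral zero. Let $w(\lambda,x)$ be a real Borel function on $\R \times Q$ which is $C^{1}$ in $\lambda$, vanishes for $\lambda \notin \spt \chi$, and satisfies $|w|,|\partial_{\lambda}w| \lesssim 1$. Define
\begin{displaymath} T[\eta,w](\lambda,t) := \int_{Q} w(\lambda,x)\,\eta_{\eps}(t - p_{\lambda}(x)) \, d\mu x. \end{displaymath}
We claim that
\begin{equation}\label{orthogonality} \iint T[\eta,w]^{2} \, dt \, d\lambda \lesssim \eps^{b - 1}\mu(Q). \end{equation}
The kernel $K(u) := \int \eta(v)\eta(u + v) \, dv$ is supported in $[-1,1]$, and $\int K = (\int \eta)^{2} = 0$. Expanding the square and integrating first in $t$, we find that the left side of \eqref{orthogonality} equals
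\begin{displaymath} \eps^{-1} \iint_{Q \times Q} \int_{I} K\left(\frac{\Delta_{x,y}(\lambda)}{\eps}\right) w(\lambda,x)w(\lambda,y) \, d\lambda \, d\mu y \, d\mu x. \end{displaymath}
Lemma \ref{cancellation} applies to the inner integral. Since $b < 2$, we have, for every $x$,
\begin{align*} \int \min\left\{1,\frac{\eps^{2}}{d(x,y)^{2(1 + 4\tau)}}\right\} d\mu y & = \int_{0}^{1} \mu(\{y : d(x,y)^{1 + 4\tau} < \eps v^{-1/2}\}) \, dv\\
& \leq \eps^{b}\int_{0}^{1} v^{-b/2} \, dv \lesssim \eps^{b}. \end{align*}
Integrating over $x \in Q$ proves \eqref{orthogonality}.

\subsection{The Derivative} Let $\rho := (\eps/r)r^{2\tau} \leq 1$. Differentiating under the integral sign, we have
\begin{displaymath} F = T[\psi,\chi] \quad \text{and} \quad \rho\,\partial_{\lambda}F = \rho\,T[\psi,\chi'] - T[\psi',\, r^{2\tau - 1}\chi\,\partial_{\lambda}p_{\lambda}]. \end{displaymath}
All three weights satisfy the conditions imposed on $w$; for the last one, this is \eqref{slow}. Thus \eqref{orthogonality} gives
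\begin{equation}\label{sobolev} \iint \left(F^{2} + (\rho\,\partial_{\lambda}F)^{2}\right) dt \, d\lambda \lesssim \eps^{b - 1}\mu(Q). \end{equation}

\subsection{Completion of the Proof of Lemma \ref{mainLemma}} Apply Lemma \ref{gallagher} to $F(\cdot,t)$, integrate in $t$, and use \eqref{sobolev}. Since $\chi = 1$ on $\spt \nu$, and $r^{2\tau(a - 1)} \leq r^{-2\tau}$, the result is
\begin{displaymath} \int \|\psi_{\eps} \ast m_{\lambda}\|_{2}^{2} \, d\nu \lambda \lesssim \rho^{a - 1}\eps^{b - 1}\mu(Q) \leq (\eps/r)^{a + b - 2}\,r^{b - 1 - 2\tau}\mu(Q). \end{displaymath}
For $\eps = 2^{-j}r$, these bounds decay geometrically in $j$, because $a + b > 2$. The remaining term of \eqref{telescope} satisfies, for every $\lambda$,
\begin{displaymath} \|\varphi_{r} \ast m_{\lambda}\|_{2}^{2} \lesssim r^{-1}\mu(Q)^{2} \leq r^{\sigma - 1}\mu(Q) \leq r^{b - 1 - 2\tau}\mu(Q). \end{displaymath}
The lemma now follows from \eqref{telescope} and the triangle inequality in $L^{2}(\nu)$.
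\end{proof}

\section{Proof of Theorem \ref{main} and Remarks}

We first prove the theorem for measures.

\begin{proposition}\label{measures} Let $\mu$ be a $\sigma$-Frostman measure on $\Omega$, where $1 < \sigma < 2$. Put $b := \sigma/(1 + 4\tau)$, and assume that $\gamma := b - 1 - 5\tau > 0$. Then there is a Borel set $E \subset J$ with $\dim E \leq 2 - b$ such that, for $\lambda \in J \setminus E$, we have $\pi_{\lambda\sharp}\mu \ll \calL^{1}$ and
\begin{displaymath} \dim [\spt \mu \cap \pi_{\lambda}^{-1}\{t\}] \geq \gamma \quad \text{for } \pi_{\lambda\sharp}\mu \text{ almost every } t. \end{displaymath}
\end{proposition}

\begin{proof} The assumption $\gamma > 0$ forces $\tau < 1/5$, so Lemma \ref{mainLemma} is available. Let $\calQ_{k} := \calQ(2^{-k})$ be as in Lemma \ref{cover}, and define
\begin{displaymath} S(\lambda) := \sum_{k = 0}^{\infty} \frac{2^{k\gamma}}{(k + 1)^{2}} \sum_{Q \in \calQ_{k}} \|\pi_{\lambda\sharp}\mu_{Q}\|_{2}^{2}, \qquad E := \{\lambda \in J : S(\lambda) = \infty\}. \end{displaymath}
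The set $E$ is Borel. If $\dim E > 2 - b$, then $E$ supports an $a$-Frostman measure $\nu$ with $a > 2 - b$. But Lemmas \ref{mainLemma} and \ref{cover} give
\begin{displaymath} \int S \, d\nu \lesssim \sum_{k = 0}^{\infty} \frac{2^{k\gamma}}{(k + 1)^{2}} \cdot 2^{-k(b - 1 - 2\tau)} \cdot 2^{3k\tau}\mu(\Omega) = \sum_{k = 0}^{\infty} \frac{\mu(\Omega)}{(k + 1)^{2}} < \infty, \end{displaymath}
which is a contradiction. So $\dim E \leq 2 - b$.

Fix $\lambda \in J \setminus E$. Since $\calQ_{0} = \{\Omega\}$, the term $k = 0$ shows that $\pi_{\lambda\sharp}\mu \ll \calL^{1}$. Let $(\mu_{t})$ be the disintegration of $\mu$ with respect to $\pi_{\lambda}$. By \eqref{slices},
\begin{displaymath} \int_{\R} \sum_{k = 0}^{\infty} \frac{2^{k\gamma}}{(k + 1)^{2}} \sum_{Q \in \calQ_{k}} \mu_{t}(Q)^{2} \, dt = S(\lambda) < \infty. \end{displaymath}
Hence, for $\pi_{\lambda\sharp}\mu$ almost every $t$, the integrand is finite and $\mu_{t} \neq 0$. Fix such a $t$, and let $0 < u < \gamma$. Points with $d(x,y) \leq 2^{-k - 1}$ lie in a common ball of $\calQ_{k}$, and $\diam \Omega \leq 1/2$, so
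\begin{displaymath} I_{u}(\mu_{t}) \lesssim \sum_{k = 0}^{\infty} 2^{ku}\,(\mu_{t} \times \mu_{t})(\{d(x,y) \leq 2^{-k - 1}\}) \leq \sum_{k = 0}^{\infty} 2^{ku} \sum_{Q \in \calQ_{k}} \mu_{t}(Q)^{2} < \infty. \end{displaymath}
By the energy method, $\dim [\spt \mu \cap \pi_{\lambda}^{-1}\{t\}] \geq u$. Let $u \nearrow \gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] If $13\tau \geq s - 1$, we may take $E = J$. So assume that $13\tau < s - 1$. If $\tau = 0$, let $\sigma := s$. If $\tau > 0$, then $s/(1 + 4\tau) > s - 8\tau$, and we choose $\sigma < s$ with $\sigma/(1 + 4\tau) \geq s - 8\tau$. In both cases $\calH^{\sigma}(B) > 0$, so $B$ supports a $\sigma$-Frostman measure $\mu$. The exponents of Proposition \ref{measures} satisfy
\begin{displaymath} 2 - b \leq 2 - s + 8\tau \quad \text{and} \quad \gamma \geq s - 1 - 13\tau > 0. \end{displaymath}
Let $E$ be the set given by the proposition, and let $\lambda \in J \setminus E$. Then $\dim [B \cap \pi_{\lambda}^{-1}\{t\}] \geq \gamma$ for all $t$ in a Borel set of full $\pi_{\lambda\sharp}\mu$ measure. This set has positive length, because $\pi_{\lambda\sharp}\mu$ is non-zero and absolutely continuous.
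\end{proof}

\subsection{Remarks on Theorem \ref{main}}

\begin{remark} The conclusion without error terms also holds when $\calH^{s}(B) > 0$ and the family is of order $\tau$ for every small $\tau > 0$. This covers transversality of order zero combined with regularity of every positive order. Indeed, fix an $s$-Frostman measure on $B$, and for large $n$ let $E_{n}$ be the set given by Proposition \ref{measures} with $\tau = 1/n$. Then $E := \bigcap_{m}\bigcup_{n \geq m} E_{n}$ has dimension at most $2 - s$. A parameter outside $E$ avoids $E_{n}$ for all large $n$, so it satisfies \eqref{marstrand}.
\end{remark}

\begin{remark} The set $E$ in Proposition \ref{measures} serves simultaneously for all Borel sets $A$ with $\mu(A) > 0$. For $\lambda \notin E$, \eqref{slices} shows that $\mu_{t}(A) > 0$ for positively many $t$, and restricting $\mu_{t}$ to $A$ does not increase its energies. So $\dim [A \cap \pi_{\lambda}^{-1}\{t\}] \geq \gamma$ for positively many $t$. Uniformity of this kind was introduced by Falconer and Mattila \cite{FM}, and established for generalized projections by Bushling \cite{Bu}.
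\end{remark}

\begin{remark} The orthogonal projections of a compact planar set satisfy $\Delta_{x,y}^{2} + (\Delta_{x,y}')^{2} = |x - y|^{2}$ and $\Delta_{x,y}'' = -\Delta_{x,y}$, so they form a family of order zero. For them, the bound $2 - s$ is already sharp in \eqref{falconer}, and hence in Theorem \ref{main}; see \cite[Section 5.1]{Or}.
\end{remark}

\end{document}
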